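# Hausdorff symplectic integration of Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, in terms of symplectic areas of discs, for an arbitrary Poisson manifold to have a Hausdorff source-simply connected symplectic groupoid. Neither regularity nor integrability is assumed. This extends and corrects a theorem of Alcalde Cuesta and Hector. We then ask when some Hausdorff integration exists. We answer this for regular Poisson structures on closed oriented 3-manifolds. On an open 3-manifold we show that the property is not Borel, so that no Hausdorff analogue of the Crainic–Fernandes criterion exists. Finally, a Hausdorff integration of the cotangent algebroid need not yield a Hausdorff symplectic groupoid.

## 1. Introduction

Manifolds are smooth, Hausdorff and second countable, except that arrow spaces of Lie groupoids may be non-Hausdorff. For a Poisson manifold $(M,\pi)$, let $\Sigma$ be the groupoid of cotangent paths modulo cotangent homotopy [CaF, CF2]. Consider four properties.

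- **(H1)** $M$ has a Hausdorff source-simply connected symplectic groupoid; that is, $\Sigma$ is a Hausdorff Lie groupoid.
- **(H2)** $M$ has a Hausdorff symplectic groupoid.
- **(H3)** The Lie algebroid $T^*M$ is integrated by a Hausdorff Lie groupoid.
- **(H4)** $M$ has a Hausdorff complete symplectic realization.

Property (H1) implies (H2), which implies (H3) and (H4).

### 1.1. Previous results

Alcalde Cuesta and Hector [AH] consider regular Poisson manifolds, with conormal bundle $\nu^*$ and bundle $\mathcal N\subset\nu^*$ of derivatives of areas of leafwise spheres. They prove integrability when there are no vanishing cycles, $\nu^*/\mathcal N$ is a Lie groupoid, and a transverse completeness condition holds. They also state that a Hausdorff symplectic groupoid exists if and only if

$$\text{there are no vanishing cycles, and }\nu^*/\mathcal N\text{ is a Hausdorff Lie groupoid.}\tag{AH}$$

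Following [He], they state that a Reeb component in a closed 3-manifold always obstructs integration.

Crainic and Fernandes [CF1, CF2] solved the integrability problem when non-Hausdorff groupoids are allowed. For algebroids already known to be integrable, Hausdorffness of the source-simply connected groupoid is studied in [MT] and [HL, Cor. 4.3]. In [CF3, Thm. 3], (H1) is characterized by the existence of a special symplectic realization. The log symplectic and elliptic cases are treated in [GL, We].

Del Hoyo and López Garcia [HL] prove Hausdorff versions of Lie's first two theorems. They leave open the third: deciding whether an algebroid has any Hausdorff integration. They also state [HL, §§1, 7] that (H3) implies (H2) and (H4).

Condition (AH) is in fact not necessary. Take $M=\mathfrak{sl}_2(\mathbb R)^*\setminus0$, with Casimir $c=z^2-x^2-y^2$. The restriction of $T^*\widetilde{SL}_2(\mathbb R)$ shows that (H1) holds. Yet the circle $z=1$ on the cone is a vanishing cycle. The nearby circles bound discs of area proportional to $1-\sqrt c$, and the derivative of this area blows up at $c=0$. Theorem 2 shows that this is the general mechanism.

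### 1.2. New results

Write $\omega$ for the leafwise symplectic form and $Q=[0,1]^2$, with coordinates $(t,\epsilon)$. A *disc* is a smooth map $u$ from $Q$ into a leaf which is constant, equal to its *base point*, on the three sides other than $\epsilon=0$. Its boundary is $\partial u=u(\cdot,0)$ and its area is $\mathcal A(u)=\int_Qu^*\omega$. A *sphere* is a disc with constant boundary. Paths are smooth, and their convergence is in the $C^\infty$ topology.

Let $M_{\rm reg}$ be the open dense saturated set where the rank of $\pi$ is locally constant. Let $u$ be a disc in $M_{\rm reg}$. A cotangent path $a$ over $\partial u$ is an *area differential* if

$$\frac d{ds}\Big|_0\mathcal A(u_s)=\int_0^1\big\langle a(t),\partial_s|_0u_s(t,0)\big\rangle\,dt$$

for every smooth family of discs with $u_0=u$. The leaf and the base point may vary with $s$.

**Theorem 1.** *A Poisson manifold satisfies (H1) if and only if every cotangent path that is a limit of area differentials is null-homotopic.*

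Thus only regular leaves are needed to produce the test sequences, and integrability is a consequence of the condition.

Suppose $M$ is regular, with symplectic foliation $\mathcal F$, and fix a complement $E$ to $T\mathcal F$. A disc $u$ based at $x$ can be pushed along $E$ into the nearby leaves. Let $\delta(u)\in\nu_x^*$ be the derivative of its area under this deformation. Then $\mathcal N=\{\delta(u):u\text{ a sphere}\}$.

**Theorem 2.** *A regular Poisson manifold satisfies (H1) if and only if both of the following hold.*

*(a) $\mathcal N$ is a closed subset of $\nu^*$.*

*(b) If the boundaries of discs $u_n$ converge to a loop that is not contractible in its leaf, then $|\delta(u_n)|\to\infty$.*

Without vanishing cycles, (b) is vacuous. So Theorem 2 contains the sufficiency of (AH), with its smoothness hypothesis removed.

For a Reeb component $R$, push a meridian of $\partial R$ into the interior leaves, with transverse parameter $t>0$. Let $\mathcal A_R(t)$ be the area it encloses.

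**Theorem 3.** *Let $\mathcal F$ be an oriented foliation by surfaces of a closed connected oriented 3-manifold.*

*(i) Suppose no leaf is a sphere. For Poisson structures with symplectic foliation $\mathcal F$, the properties (H1)–(H4) are equivalent. They hold if and only if $\mathcal A_R'(t)\to-\infty$ as $t\to0^+$, for every Reeb component $R$.*

*(ii) $\mathcal F$ is always the symplectic foliation of a Poisson structure satisfying (H1).*

*(iii) If $\mathcal F$ has a Reeb component, it is also the symplectic foliation of an integrable Poisson structure satisfying none of (H1)–(H4).*

By [Wo], every closed oriented 3-manifold, including $S^3$, therefore has a nowhere vanishing Poisson structure with a Hausdorff symplectic groupoid. Reeb components are not an obstruction.

The next theorem answers the question of [HL] negatively, in a precise sense. A *tree* is a nonempty set of finite sequences of natural numbers that is closed under taking initial segments. Trees form a compact metrizable space in the product topology.

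**Theorem 4.** *There are a foliated 3-manifold $(X,\mathcal F)$ and a continuous map $T\mapsto\pi_T$, from trees to integrable Poisson structures with symplectic foliation $\mathcal F$, such that*

$$\pi_T\text{ satisfies (H2)}\iff\pi_T\text{ satisfies (H3)}\iff T\text{ has an infinite branch}.$$

*Hence, in the compact-open $C^\infty$ topology, the sets of Poisson structures with foliation $\mathcal F$ satisfying (H2), respectively (H3), are not co-analytic. In particular they are not Borel.*

For a fixed foliation, the Crainic–Fernandes criterion and Theorem 2 both say that no sequence of spheres or discs has a certain Borel behaviour. Every criterion of this form defines a co-analytic set. By Theorem 4, no such criterion characterizes (H2) or (H3), and so none characterizes Hausdorff integrability of Lie algebroids.

**Theorem 5.** *There is a regular Poisson 4-manifold satisfying (H3) but neither (H2) nor (H4).*

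This is a counterexample to the implications stated in [HL, §7].

## 2. Null-homotopic paths

Let $A\to M$ be a Lie algebroid with Weinstein groupoid $\mathcal G(A)$. A homotopy of $A$-paths is an algebroid morphism $TQ\to A$ whose restriction to each side $t=0,1$ is zero. Let $\mathcal Z$ be the set of $A$-paths homotopic to a zero path. We use the following facts from [CF1].

**(F1)** Let $\mathfrak g_x$ be the isotropy algebra at $x$. The map from its simply connected group to $\mathcal G(A)$ has countable kernel, namely a quotient of $\pi_2$ of the leaf. Let $N_x$ be the group of central $v\in\mathfrak g_x$ whose constant path lies in $\mathcal Z$. Then $A$ is integrable if and only if no sequence of nonzero $v_n\in N_{x_n}$ converges to a point of the zero section.

**(F2)** Every $a\in\mathcal Z$ based at $x$ belongs to a smooth family $a^y\in\mathcal Z$, with $a^y$ based at $y$, for $y$ near $x$. One extends the homotopy to a family of sections and applies their flow to the zero path at $y$; see the proof of [CF1, Thm. 2.1].

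**(F3)** If $A$ is integrable, the map $a\mapsto[a]\in\mathcal G(A)$ is continuous. Near any arrow one can choose representing paths that depend smoothly on the arrow.

Recall also that a Lie groupoid is Hausdorff exactly when its units form a closed set.

**Proposition 6.** *For any Lie algebroid, $\mathcal G(A)$ is a Hausdorff Lie groupoid if and only if $\mathcal Z$ is closed in the space of $A$-paths.*

*Proof.* Necessity follows from the continuity in (F3).

Suppose $\mathcal Z$ is closed and $A$ is not integrable. Take nonzero $v_n\in N_{x_n}$ converging to $0_x$. After passing to a subsequence, $v_n/|v_n|$ converges to a unit vector $v\in\mathfrak g_x$. For each real $r$, the constant paths $\lfloor r/|v_n|\rfloor v_n\in\mathcal Z$ converge to $rv$. So the nontrivial one-parameter group $\exp(rv)$ lies in the countable kernel of (F1), which is impossible. Hence $A$ is integrable.

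Now let units $1_{x_n}$ converge to an arrow $g$. By (F3) there are paths $a_n\to a$ with $[a_n]=1_{x_n}$ and $[a]=g$. Then $a\in\mathcal Z$, so $g$ is a unit. ∎

## 3. Proofs of Theorems 1 and 2

Let $M$ be regular. Write $\sharp$ for the anchor, with the convention $\omega(w,\sharp\alpha)=\alpha(w)$ for $w\in T\mathcal F$. Let $\tilde\omega$ be the extension of $\omega$ with kernel $E$. Then $\sigma(w)=\tilde\omega(\cdot,w)$ is a right inverse of $\sharp$ on $T\mathcal F$.

A cotangent path over a path $\gamma$ starting at $x$ has the form $a=\sigma(\dot\gamma)+\tau_t\xi(t)$. Here $\xi(t)\in\nu_x^*$, and $\tau_t$ is Bott parallel transport along $\gamma$. Put

$$I(a)=\int_0^1\xi(t)\,dt\in\nu^*_x.$$

For a leafwise map $u:Q\to M$ with $u(0,0)=x$, define $\delta(u)\in\nu_x^*$ by

$$\langle\delta(u),v\rangle=\int_Qu^*(i_Vd\tilde\omega),$$

where $V$ is the Bott-parallel section of $u^*E$ extending $v\in E_x$.

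Consider a family of discs $u_s$ with $u_0=u$, $\partial u=\gamma$ and velocity $W$. The $E$-component of $W$ is parallel; let $v$ be its value at $x$. The formulas of Cartan and Stokes give

$$\frac d{ds}\Big|_0\mathcal A(u_s)=\langle\delta(u),v\rangle+\int_0^1\tilde\omega(W,\dot\gamma)\,dt.\tag{1}$$

So this definition of $\delta$ agrees with that of §1.2. The next lemma extends the area formula for spheres of [AH, CF2] to homotopies with boundary.

**Lemma 7.** *Let $u$ be a leafwise homotopy with fixed endpoints between the base paths of cotangent paths $a_0$ and $a_1$. There is a cotangent homotopy from $a_0$ to $a_1$ over $u$ if and only if $I(a_0)-I(a_1)=\delta(u)$.*

*Proof.* Trivialize $u^*\nu^*$ by Bott transport. The bundle maps $\eta:TQ\to T^*M$ over $u$ with $\sharp\eta=du$ are the maps $\eta=\sigma(du)+\zeta$, with $\zeta\in\Omega^1(Q;\nu_x^*)$. We claim that $\eta$ is an algebroid morphism if and only if

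$$d\langle\zeta,v\rangle=u^*(i_Vd\tilde\omega)\quad\text{for all }v\in E_x.\tag{2}$$

The claim is local. Take Darboux coordinates $(x^i,z^j)$, in which $\pi$ is constant and the $z^j$ are Casimirs. Write $\eta=\sum\eta_i\,dx^i+\sum\eta'_j\,dz^j$. The coordinate differentials commute, so $\eta$ is a morphism exactly when all $\eta_i$ and $\eta_j'$ are closed. The $\eta_i$ are always closed, being constant linear combinations of the $du^i$.

Write $V=\sum V^i\partial_{x^i}+\sum v^j\partial_{z^j}$. The $v^j$ are constant, so the maps $u_s=u+sV$ are leafwise. Compute $\partial_s|_0u_s^*\omega$ by Cartan's formula twice, first with the extension $\tilde\omega$ and then with the constant extension of $\omega$ in the chart. This gives

$$u^*(i_Vd\tilde\omega)=d\Big(\sum V^i\eta_i\Big).$$

On the other hand, $\langle\zeta,v\rangle=\langle\eta,V\rangle=\sum V^i\eta_i+\sum v^j\eta_j'$. The difference of the two sides of (2) is therefore $\sum v^jd\eta_j'$. This proves the claim.

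Write (2) as $d\zeta=c\,dt\wedge d\epsilon$, where $\int_Qc=\delta(u)$. We seek a solution $\zeta=f\,dt+g\,d\epsilon$ with

$$f(t,0)=\xi_0(t),\qquad f(t,1)=\xi_1(t),\qquad g(0,\epsilon)=g(1,\epsilon)=0.$$

By Stokes, this forces $I(a_0)-I(a_1)=\delta(u)$. Conversely, when this equality holds, a solution is

$$f=(1-\epsilon)\big(\xi_0-I(a_0)\big)+\epsilon\big(\xi_1-I(a_1)\big)+I(a_1)+\int_\epsilon^1\!\!\int_0^1c,\qquad g=\int_0^t(c+\partial_\epsilon f)\,dt'.\qquad∎$$

In particular,

$$a\in\mathcal Z\iff\text{the base path of }a\text{ bounds a disc }u\text{ with }I(a)=\delta(u).\tag{3}$$

Let $j(\xi)\in\Sigma$ be the class of the constant path $\xi\in\nu^*$. By (3), the kernel of $j$ is $\mathcal N$, so $\mathcal N_x=N_x$. Lemma 7, applied to $u(t,\epsilon)=\gamma(t)$, shows that $[a]$ depends only on $\gamma$ and $I(a)$. Comparing a reparametrization of $a$ with a concatenation, we get

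$$[a]=[\sigma(\dot\gamma)]\,j(I(a))=j(\tau_1I(a))\,[\sigma(\dot\gamma)].\tag{4}$$

By (3) and (4), if $\gamma$ is a contractible loop at $x$, then $\{\delta(u):\partial u=\gamma\}$ is a coset of $\mathcal N_x$.

We use Reeb stability in the following standard form. A disc $u$ extends to a smooth family of discs parametrized by a small transversal at its base point. If leafwise loops $\gamma_n$ converge to $\partial u$, then for large $n$ they bound discs converging to $u$. For the second statement, one corrects a member of the family by the leafwise exponential map.

**Proof of Theorem 1.** Let $u$ be a disc in $M_{\rm reg}$ and $a$ a cotangent path over $\partial u$. In the notation of (1),

$$\int_0^1\langle a,W\rangle\,dt=\langle I(a),v\rangle+\int_0^1\tilde\omega(W,\dot\gamma)\,dt.$$

Every $v$ occurs for some family. So $a$ is an area differential for $u$ exactly when $I(a)=\delta(u)$.

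Cotangent homotopies stay in one leaf. Hence, by (3), the area differentials are exactly the elements of $\mathcal Z$ lying over $M_{\rm reg}$. By (F2) they are dense in $\mathcal Z$. The condition of the theorem thus says that $\mathcal Z$ is closed, and Proposition 6 applies. ∎

**Proof of Theorem 2.** Suppose $\mathcal Z$ is closed. Considering constant paths gives (a). Suppose that $\gamma_n=\partial u_n\to\gamma$ and that a subsequence of $\delta(u_n)$ converges. By (3), the paths $\sigma(\dot\gamma_n)+\tau_t\delta(u_n)$ lie in $\mathcal Z$. Along the subsequence they converge to a path over $\gamma$. This path lies in $\mathcal Z$, so $\gamma$ is contractible. This proves (b).

Conversely, assume (a) and (b), and let $a_n\in\mathcal Z$ converge to $a$. The base loops $\gamma_n\to\gamma$ bound discs $u_n$ with $\delta(u_n)=I(a_n)\to I(a)$. By (b), $\gamma$ bounds a disc $u$. Choose discs $u_n'\to u$ with $\partial u_n'=\gamma_n$. The covectors $\delta(u_n)-\delta(u_n')$ lie in $\mathcal N$ and converge to $I(a)-\delta(u)$. By (a), $I(a)\in\delta(u)+\mathcal N$. Hence $a\in\mathcal Z$. ∎

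## 4. Other integrations

Suppose $M$ is regular and integrable. We use two further standard facts.

**(F4)** Every integration $G$ of $T^*M$ receives a morphism $\Sigma\to G$ that is a local diffeomorphism. Its kernel $K$ is a normal bundle of subgroups, embedded in $\Sigma$ and étale over $M$. Conversely, any such $K$ gives an integration $\Sigma/K$, which is Hausdorff exactly when $K$ is closed [GL], [HL, Prop. 2.5].

**(F5)** The groupoid $\Sigma$ acts smoothly on every complete symplectic realization $\mu:(S,\Omega)\to M$. The action integrates $\alpha\mapsto Y_\alpha$, where $i_{Y_\alpha}\Omega=-\mu^*\alpha$ [CF2, CFM]. On a symplectic groupoid, it is the action by translations.

If $\alpha$ is a local section of $\nu^*$, then $j(\alpha)$ acts by the time-one flow $\varphi_\alpha$ of $Y_\alpha$. This flow preserves $\mu$, and $L_{Y_\alpha}\Omega=-\mu^*d\alpha$. Hence

$$\varphi_\alpha^*\Omega=\Omega-\mu^*d\alpha.\tag{5}$$

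A *lattice* is a closed embedded submanifold $\Lambda\subset\nu^*$ that is étale over $M$, a subgroup in each fibre, and invariant under Bott transport. This is a variant of Dazord's *réseaux* [D]. For example, $\mathbb Z\alpha$ is a lattice if $\alpha$ is a nowhere zero basic 1-form.

**Proposition 8.** *Let $M$ be regular, and suppose the monodromy groupoid $\operatorname{Mon}(\mathcal F)$ is Hausdorff, as it is when all leaves are simply connected. Then (H3) holds if and only if $\mathcal N$ lies in a lattice. Property (H2) holds if and only if $\mathcal N$ lies in a lattice whose local sections are closed forms.*

*Proof.* Each of these conditions implies integrability. For the lattice conditions this follows from (F1), since the zero section is open in a lattice. The kernel $\Sigma^0$ of the submersion $p:\Sigma\to\operatorname{Mon}(\mathcal F)$ is a closed embedded submanifold. The exponential map $j:\nu^*\to\Sigma^0$ is a surjective local diffeomorphism with kernel $\mathcal N$.

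Let $\Lambda\supset\mathcal N$ be a lattice and put $K=j(\Lambda)$. Then $j^{-1}(K)=\Lambda$, so $K$ is closed, embedded and étale. It is normal by (4). By (F4), $\Sigma/K$ is a Hausdorff integration. If the local sections of $\Lambda$ are closed, then by (5) the translations by local sections of $K$ preserve the symplectic form of $\Sigma$. The form therefore descends to $\Sigma/K$.

Conversely, let $G$ be a Hausdorff integration, and let $K$ be the kernel of $\Sigma\to G$. Near a unit of $\operatorname{Mon}(\mathcal F)$, the only isotropy arrows are units. Hence $K\cap\Sigma^0$ is open in $K$. It follows, using (4), that $\Lambda=j^{-1}(K)$ is a lattice containing $\mathcal N$. If $G$ is symplectic and $\alpha$ is a local section of $\Lambda$, then $\varphi_\alpha$ is the identity on its domain in $G$. By (5), $d\alpha=0$. ∎

## 5. Proof of Theorem 3

If some leaf is a sphere, Reeb's global stability theorem shows that $\mathcal F$ is the product foliation of $S^2\times S^1$. The product Poisson structure then satisfies (H1).

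Assume from now on that no leaf is a sphere. Then $\pi_2$ of each leaf vanishes, so $\mathcal N=0$ and every Poisson structure with foliation $\mathcal F$ is integrable. Moreover $\delta(u)$ depends only on $\gamma=\partial u$, and we write it as $\delta(\gamma)$.

Let $E$ be spanned by a transverse vector field. For a leafwise path $\gamma$, let $\gamma_t$ be its lift along $E$ to a nearby leaf, starting at the point with parameter $t$ on the transversal through $\gamma(0)$.

We use Novikov's theorem [N], [CC, Ch. 9]: *if $\gamma_0$ is a noncontractible loop and $\gamma_t$ is a contractible loop for all small $t>0$, then $\gamma_0$ lies on the boundary of a Reeb component containing these $\gamma_t$.*

A transversal that enters a Reeb component never leaves it. Thus a transverse arc meets the interiors of at most two Reeb components. By compactness, there are finitely many of them.

**Step 1: the area function.** Let $R$ be a Reeb component. Choose a diffeomorphism $w:\mathbb R^2/\mathbb Z^2\to\partial R$ such that $m=w(\cdot,0)$ is a meridian. Take $t>0$ on the side of $R$. Orient $w(0,\cdot)$ so that its holonomy $h$ satisfies $h(t)<t$ on some interval $(0,t_0]$.

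Let $\mathcal A(t)$ be the signed area enclosed by $m_t$ in its leaf, which is a plane. By (1),

$$\delta(m_t)=\mathcal A'(t)\,dt.$$

Lifting the square $w$ gives a smooth family of leafwise annuli from $m_t$ to $m_{h(t)}$. Hence

$$\mathcal A(h(t))=\mathcal A(t)+c(t),\tag{6}$$

where $c$ is smooth on $[0,t_0]$ and $|c(0)|$ is the area of $\partial R$. Orient $m$ so that $c(0)>0$. Then (6) gives $\mathcal A(t)\to+\infty$ as $t\to0^+$, and $\mathcal A=\mathcal A_R$.

**Step 2: if $\mathcal A_R'\to-\infty$ for every $R$, then (H1) holds.** We verify Theorem 2(b). Let contractible leafwise loops $\lambda_n$ converge to a noncontractible loop $\gamma$. It suffices to show that $|\delta(\lambda_n)|\to\infty$ along some subsequence.

For large $n$, short leafwise geodesics give $C^1$-bounded homotopies from $\lambda_n$ to closed lifts $\gamma_{t_n}$, with $0\ne t_n\to0$. We may assume that $t_n>0$.

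Let $O$ be the set of small $t>0$ for which $\gamma_t$ is closed and contractible. It is open, by Reeb stability. At the left endpoint of a component of $O$, the lift is closed and noncontractible. By Novikov's theorem, the transversal enters a Reeb component there. All the leaves it meets later are planes, so there is no later left endpoint. Thus $O$ is an interval, and its left endpoint is $0$ because $t_n\to0$.

Consequently $\gamma$ lies on the boundary of a Reeb component $R$ and is contractible in $R$. So it is freely homotopic in $\partial R$ to $m^k$ for some $k\neq0$. Lifting this homotopy, we obtain $C^1$-bounded leafwise homotopies from $\lambda_n$ to $m_{s_n}^k$, with $s_n\to0^+$.

Bott transport along these annuli is uniformly bounded, and so is their contribution to the integral defining $\delta$. Therefore

$$|k\,\mathcal A_R'(s_n)|\le C\big(1+|\delta(\lambda_n)|\big),$$

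and $|\delta(\lambda_n)|\to\infty$.

**Step 3: otherwise (H3) and (H4) both fail.** Suppose $\mathcal A'=\mathcal A_R'$ does not tend to $-\infty$. Since $\mathcal A\to+\infty$, we have $\liminf_{t\to0^+}\mathcal A'=-\infty$. By the intermediate value theorem, every sufficiently negative $r$ equals $\mathcal A'(t_n)$ along some sequence $t_n\to0^+$.

By (3) and (4), the arrow $[\sigma(\dot m)]\,j(r\,dt)$ is then a limit of units of $\Sigma$.

A morphism to a Hausdorff groupoid sends limits of units to units. Taking quotients of the arrows above, it sends $j(r\,dt)$ to a unit for every real $r$. It is therefore not a local diffeomorphism, and (H3) fails by (F4).

Similarly, a limit of units acts trivially on a Hausdorff complete realization, because $\mu$ has local sections through every point. So $j(r\,dt)$ would act trivially for every $r$. This is impossible, since $Y_{dt}$ has no zeros. Thus (H4) fails, and (i) is proved.

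**Step 4: both cases occur.** Fix any positive leafwise area form $\omega$ and a Reeb component $R$. Put $J=[h(t_0),t_0]$. By (6),

$$\mathcal A'(h^nt)\,(h^n)'(t)=\mathcal A'(t)+\sum_{k<n}c'(h^kt)\,(h^k)'(t).\tag{7}$$

We apply Denjoy's distortion estimate. The function $\log h'$ is Lipschitz, and $\sum_k|h^kJ|=t_0$. So the oscillation of $\log(h^k)'$ on $J$ is bounded independently of $k$. Hence $0<(h^k)'\le C|h^kJ|$ on $J$.

It follows that (7) converges uniformly on $J$ to a continuous function $\theta$. The form $\theta\,dt=\lim d(\mathcal A\circ h^n)$ is $h$-invariant. It thus defines a continuous 1-form on the circle $(0,t_0]/h$, which is the leaf space of $\operatorname{int}R$. By (6),

$$\int_J\theta\,dt=-c(0)<0.$$

If $\theta<0$ everywhere, then (7) gives $\mathcal A'\to-\infty$. If $\theta(t)>0$ for some $t$, then $\mathcal A'(h^nt)>0$ for all large $n$.

Choose a nonnegative leafwise 2-form $\kappa$, compactly supported in $\operatorname{int}R$, with integral $1$ on each interior leaf. To get one, take a bump form around the core of $R$ and divide by its leafwise integral. For a smooth function $g\geq0$ on the circle of leaves, replace $\omega$ by $\omega+g\kappa$.

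For small $t$, the disc enclosed by $m_t$ contains the part of $\operatorname{supp}\kappa$ lying in its leaf. So $\mathcal A$ becomes $\mathcal A+g$, and $\theta\,dt$ becomes $\theta\,dt+dg$.

We can make $\theta\,dt+dg$ negative everywhere. Indeed, approximate $\theta\,dt$ uniformly by a smooth form with the same integral; this smooth form is cohomologous to a fixed negative form with that integral. We can also make $\theta\,dt+dg$ positive somewhere. In either case, adding a constant makes $g\ge0$.

These modifications are independent in the finitely many Reeb components. Parts (ii) and (iii) now follow from (i). ∎

## 6. Proof of Theorem 4

We encode trees by nested intervals, a standard device in descriptive set theory. As in the examples of [AH], we control $\mathcal N$ by deleting parts of spheres.

**Intervals.** Let $C=[0,1]/(0\sim1)$ and $I_\varnothing=(0,1)$. For each finite sequence $s$, choose open intervals $I_{s0}<I_{s1}<\cdots$ whose closures are disjoint, lie in $I_s$, and converge to the right endpoint of $I_s$. Call the components of $I_s\setminus\bigcup_i\overline{I_{si}}$ the *gaps of $s$*.

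For $k\ge1$, let $U_k$ be the union of the gaps of all $s$ with $|s|<k$. Let $P_k$ be the set of endpoints of the $I_s$ with $|s|\le k$. Both sets increase with $k$, and

$$C=U_k\sqcup P_k\sqcup\bigsqcup_{|s|=k}I_s.$$

In particular $P_k$ is closed. Also $P_k\subset\overline{U_k}$, both in $C$ and in $[0,1]$.

**The foliated manifold.** On $S^2$ choose an area form $\omega_0$ and a 2-form $\kappa\ge0$, both of integral $1$. Choose them so that there are pairwise disjoint open discs $D_1,D_2,\dots$ missing $\operatorname{supp}\kappa$. Define open subsets of $S^2\times C$ by

$$X_k=\big(S^2\times(C\setminus P_k)\big)\cup(D_k\times C).$$

Form $X$ from $\bigsqcup_kX_k$ by gluing $X_k$ to $X_l$, for $k<l$, by the identity of $S^2\times U_k$.

The space $X$ is Hausdorff. Points with different images in $S^2\times C$ are clearly separated. Suppose distinct points of $X_k$ and $X_l$, with $k<l$, have the same image $(p,x)$. Then $x\notin U_k$. Also $x\notin P_k$, since otherwise $p\in D_k\cap D_l$. So $x\in I_s$ for some $s$ with $|s|=k$. The parts of $X_k$ and $X_l$ over $I_s$ are then disjoint neighbourhoods of the two points.

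Thus $X$ is a 3-manifold. The fibres of the maps $X_k\to C$ are the leaves of a foliation $\mathcal F$. They are spheres or discs, so Proposition 8 applies.

**The Poisson structures.** For a tree $T$, define a smooth function $\mathcal A_k\geq 1$ on $C\setminus P_k\subset(0,1)$ by

$$\mathcal A_k(x)=\begin{cases}1&\text{if }x\in I_s\text{ for some }s\in T\text{ with }|s|=k,\\2^x&\text{otherwise.}\end{cases}$$

On $X_k$ take the leafwise area form $\omega_0+(\mathcal A_k-1)\kappa$, understood as $\omega_0$ on $D_k\times C$. These forms are smooth and agree on overlaps. They define $\pi_T$.

Each point of $X$ has a neighbourhood on which $\pi_T$ depends on at most one of the conditions "$s\in T$". So $T\mapsto\pi_T$ is continuous.

On $X_k$, the bundle $\mathcal N$ equals $\mathbb Z\,d\mathcal A_k$ over $C\setminus P_k$, and is zero over $P_k$. Its nonzero elements have the form $r\,dx$ with $|r|\ge\log2$. By (F1), $\pi_T$ is integrable.

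For $x\in[0,1]$, let $\alpha(x)\in T^*C$ be the covector $d(2^x)$ at $x$. Note that $\alpha(1)=2\alpha(0)$.

**An infinite branch implies (H2).** Let $s_1,s_2,\dots$ be the initial segments of a branch, with $|s_k|=k$. Choose $x_*\in\bigcap_kI_{s_k}$. The 1-form equal to $\alpha$ on $[0,x_*)$ and to $\alpha/2$ on $(x_*,1]$ is smooth and positive on $C\setminus\{x_*\}$. Modify it inside $I_{s_k}$ to get a smooth positive 1-form $\beta_k$ on $C$.

For $k<l$, the forms $\beta_k$ and $\beta_l$ agree on $U_k$. So they define a closed, basic, nowhere zero 1-form $\beta$ on $X$. Since $\mathcal N=0$ on the part of $X_k$ over $I_{s_k}$, we have $\mathcal N\subset\mathbb Z\beta$. Proposition 8 gives (H2).

**(H3) implies an infinite branch.** Let $\Lambda\supset\mathcal N$ be a lattice. By Bott invariance, its restriction to $X_k$ is the pullback of a closed embedded étale bundle of subgroups $\Lambda_k\subset T^*C$. For $k<l$ we have $\Lambda_k=\Lambda_l$ over $U_k$.

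Put

$$F_k=[0,1]\setminus\bigcup_{s\in T,\ |s|=k}I_s.$$

This is the closure of the set where $\mathcal A_k=2^x$. As $\Lambda_k$ is closed, $\alpha(x)\in\Lambda_k$ for all $x\in F_k$. The fibre of $\Lambda_k$ at such a point is therefore generated by $\alpha(x)/n_k(x)$, for a positive integer $n_k(x)$.

We claim that $n_k$ is locally constant on $F_k$. Fix $x$, put $n=n_k(x)$, and let $\beta$ be the local section of $\Lambda_k$ through $\alpha(x)/n$. Since $\Lambda_k$ is embedded and étale, $n\beta=\alpha$ near $x$ in $F_k$. So $n_k\geq n$ near $x$.

Suppose that $x_i\to x$ and $n_k(x_i)>n$. If $n_k(x_i)$ is unbounded, nonzero elements of $\Lambda_k$ accumulate at the zero section, which is impossible. Otherwise some value $n'>n$ occurs infinitely often. Then closedness gives $\alpha(x)/n'\in\Lambda_k$, which is also impossible. This proves the claim.

For $k<l$, the functions $n_k$ and $n_l$ agree on $U_k$, hence on $\overline{U_k}\supset P_k$. So they define a single function $n$ on the set of all endpoints in $[0,1]$. Call $s$ *unbalanced* if $n$ takes different values at the two endpoints of $I_s$. Then:

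1. The empty sequence is unbalanced, because $n(1)=2n(0)$.
2. If $s$ is unbalanced, so is some $si$. Indeed, $n_{|s|+1}$ is constant on the closure of each gap of $s$. If no $si$ were unbalanced, it would take the same value on all these gaps. By continuity, it would take that value at both endpoints of $I_s$.
3. Every nonempty unbalanced $s$ lies in $T$. Otherwise $\overline{I_s}$ is a connected subset of $F_{|s|}$, on which $n_{|s|}$ is constant.

Hence $T$ has an infinite branch. Since (H2) implies (H3), the equivalences are proved.

The set of trees with an infinite branch is complete analytic, and so is not co-analytic [K, §27.A]. Continuous preimages of co-analytic sets are co-analytic. This gives the last assertion of the theorem. ∎

## 7. Proof of Theorem 5

Let $B=(-1,1)^2$, with coordinates $(x,y)$. For $n\ge1$, let $\Delta_n$ be the closed disc with centre $(2^{-n},0)$ and radius $2^{-n-2}$. These discs are disjoint.

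Choose 1-forms $\lambda_n$ on $\mathbb R^2$ such that $d\lambda_n$ is supported in $\Delta_n$ and has integral $1$. For sufficiently small numbers $e_n>0$, the series

$$\alpha=dx+\sum_ne_n\lambda_n$$

converges in $C^\infty(\overline B)$ to a nowhere zero form. It satisfies $\int_{\Delta_n}d\alpha=e_n$.

Let $U=B\setminus\big(\{y=0\}\cup\bigcup_n\Delta_n\big)$. This open set has two components, each simply connected and of finite intrinsic diameter. The form $\alpha$ is closed and bounded on $U$. So $\alpha=d\mathcal A$ on $U$ for a bounded function $\mathcal A$, and we may take $\mathcal A\ge1$.

With $\omega_0$, $\kappa$ and $D_1$ as in §6, put

$$M=(S^2\times U)\cup(D_1\times B).$$

Foliate $M$ by the fibres of the projection $f:M\to B$, and give it the leafwise area form $\omega_0+(\mathcal A-1)\kappa$. The leaves are simply connected. The bundle $\mathcal N$ equals $\mathbb Zf^*\alpha$ over $U$ and is zero elsewhere. It lies in the lattice $\mathbb Zf^*\alpha$, so (H3) holds by Proposition 8.

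Suppose $\mu:(S,\Omega)\to M$ is a Hausdorff complete symplectic realization. Put $q=f\circ\mu$, and let $\varphi$ be the diffeomorphism by which $j(f^*\alpha)$ acts. By (5),

$$\Omega-\varphi^*\Omega=q^*d\alpha.$$

Over $U$ we have $f^*\alpha\in\mathcal N$, so $\varphi$ is the identity on $q^{-1}(U)$. Since $q$ is open and $S$ is Hausdorff, $\varphi$ is the identity on $q^{-1}(\overline U)$. The set $\overline U$ contains the origin and every circle $\partial\Delta_n$.

Take a local section $\psi$ of $q$ near the origin, and a neighbourhood of $\psi(0)$ on which $\Omega$ is exact. For large $n$, both $\psi$ and $\varphi\circ\psi$ map $\Delta_n$ into this neighbourhood. They agree on $\partial\Delta_n$. By Stokes,

$$e_n=\int_{\Delta_n}d\alpha=\int_{\Delta_n}\psi^*\Omega-\int_{\Delta_n}(\varphi\circ\psi)^*\Omega=0,$$

a contradiction. Hence (H4) fails, and therefore so does (H2). ∎
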